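\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tra}{\mathrm{tra}}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\RHol}{\mathrm{RHol}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\BG}{\mathcal{B}\mathfrak{G}}
\newcommand{\BBA}{\mathcal{BB}A}
\newcommand{\MM}{\mathcal{M}}

\title{Reduced Surface Holonomy and the Fundamental Class}
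\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Waldorf defined the reduced holonomy of a non-abelian gerbe with connection around a marked surface. They proved that it depends only on the isomorphism class of the gerbe with connection and on the equivalence class of the marking. We give a short proof of this theorem, using neither descent theory nor moves between markings. A Poincar\'e lemma turns parallel transport into a singular 2-cocycle on the surface, and the reduced holonomy is the value of this cocycle on the fundamental class. It follows that the reduced holonomy does not depend on the marking at all. Thus the mapping class group acts trivially on it, which answers a question of Schreiber and Waldorf.

\medskip\noindent\textbf{MSC}: Primary 53C08, Secondary 53C29, 55N10
\end{abstract}

\tableofcontents

\section{Introduction}

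Gaw\c{e}dzki recognized the Wess--Zumino term of two-dimensional field theory as a holonomy around closed oriented surfaces \cite{gawedzki}, nowadays called the holonomy of an abelian gerbe. Schreiber and Waldorf extended this notion to non-abelian gerbes \cite{SW}. They describe a gerbe with connection over a manifold $M$ by a \emph{transport 2-functor} $\tra$, whose structure 2-group $\GG$ comes from a crossed module $H\to G$. To a smooth map $\phi:S\to M$ and a \emph{marking} $(x,\MM)$ of the surface $S$ they assign the \emph{reduced surface holonomy}
\[
\RHol_{\tra}(\phi,x,\MM)\in A:=H/[G,H].
\]
Their main theorem on holonomy \cite[Theorem 5.3.2]{SW} says that this element depends only on the isomorphism class of $\tra$ and on the equivalence class of the marking. Here two markings are equivalent if they differ by homotopies and a change of base point. The dependence on the equivalence class amounts to an action of the mapping class group, and the article ends with the question whether this action is trivial.

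The proof in \cite{SW} has four parts. A version of Alexander's trick shows that the bigon which sweeps out the surface is essentially unique. The 2-functor is normalized by means of the classification by differential cocycles and the reconstruction theory of \cite{SWlocal}. A computation shows that the choice of normalization is irrelevant. Finally, the compositors of the 2-functor are followed through the elementary moves between equivalent markings.

In the present article we derive all these invariance statements from a single formula. The idea can be seen one dimension lower. A principal $G$-bundle with connection over a circle is flat, and so defines a class in $H^1(S^1,G/[G,G])$. Its abelianized holonomy is the value of this class on the fundamental class, and in this description no base point occurs. We show that markings disappear from reduced surface holonomy for the same reason.

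In Section \ref{sec:found} we recall the definitions. The reduced holonomy is computed from a 2-functor $F$ on the path 2-groupoid of $S$ whose values on 2-morphisms lie in the abelian group $A$. In Section \ref{sec:cocycle} we show that the pullback of $F$ to a convex set has a primitive (Lemma \ref{lem:primitive}). Summing a primitive over the boundary of a triangle defines a singular 2-cocycle on $S$. We write $\int_S F$ for its value on the fundamental class. In Section \ref{sec:hol} we convert the bigon of a marking into a fundamental cycle, and obtain (Theorem \ref{th:main})
\[
\RHol_{\tra}(\phi,x,\MM)=\int_S F .
\]
The right hand side involves no marking and is invariant under equivalences of 2-functors. This proves the theorem of Schreiber and Waldorf, and shows that the mapping class group acts trivially (Corollary \ref{cor:degree}). We are not aware of an earlier answer to their question.

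The right hand side also makes sense when $F$ is not normalized, so normalization is no longer needed to define the holonomy. In Section \ref{sec:red} we nevertheless prove directly that it is always possible, so that the original definition, too, is justified without descent theory. No lemma or theorem of \cite{SW} enters our proofs. In particular, the classification results of that article are neither used nor reproved.

The description of holonomy as a function on cycles is familiar in the abelian case. It goes back to the differential characters of Cheeger and Simons \cite{CS}, and Waldorf defines the holonomy of abelian bundle gerbes by pairing a flat class with the fundamental class \cite[Section 3.3]{waldorf}. The passage from algebraic to singular cocycles is in the tradition of Eilenberg and Mac Lane \cite{EM}; for 2-groupoids see Moerdijk and Svensson \cite{MS}. Our contribution is to carry this out directly for the 2-functor $F$, and to identify the result with the reduced holonomy. We treat $A$ as an abstract group, so it is irrelevant whether $[G,H]$ is closed.

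There are several other approaches to non-abelian surface holonomy. Faria Martins and Picken \cite{MP} and Wang \cite{wang} glue local surface-ordered integrals and discuss spheres and tori. Parzygnat \cite{parzygnat} obtains a finer gauge invariant holonomy for spheres. Closest in spirit is the recent preprint \cite[Section 3.5]{ferreira}. For a smoothly separable crossed module, it compares a connection with a reference connection and evaluates the resulting twisted \v{C}ech cocycle on the fundamental class. That construction starts from local differential forms and produces a relative invariant with values in a different group.

\section{Foundations}
\label{sec:found}

In this section we collect the definitions of \cite{SW} that are needed to state the theorem. Throughout, $I=[0,1]$, and $S$ is a closed, connected, oriented surface.

\subsection{The Path 2-Groupoid}

A \emph{path} in a manifold $X$ is a smooth map $\gamma:I\to X$ that is constant near $0$ and near $1$. A \emph{bigon} $\Sigma:\gamma\Rightarrow\gamma'$ is a smooth map $I^2\to X$ such that $\Sigma(s,t)$ equals $\gamma(t)$ for $s$ near $0$, equals $\gamma'(t)$ for $s$ near $1$, and is constant for $t$ near $0$ and for $t$ near $1$. These conditions are called \emph{sitting instants}. We orient $I^2$ by $\mathrm{d}s\wedge\mathrm{d}t$.

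A \emph{thin homotopy} between paths is a bigon of rank at most one. A thin homotopy between bigons is a smooth homotopy through bigons, with sitting instants and of rank at most two, that moves source and target by thin homotopies. Points, thin homotopy classes of paths, and thin homotopy classes of bigons form a strict 2-groupoid $\PP(X)$, which is functorial in $X$ \cite[Section 2.1]{SWsmooth}. We write $\gamma_2\gamma_1$ for the composition of paths, $\bullet$ for vertical and $\circ$ for horizontal composition of bigons. We use the same definitions when $X$ is a convex subset of $\R^m$.

All singular chains are smooth and have integer coefficients. A singular 1-simplex determines a 1-morphism of $\PP(X)$, by any reparameterization with sitting instants. Hence a function from 1-morphisms to an abelian group can be evaluated on 1-chains, by linear extension.

\subsection{2-Functors with Abelian Values}

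Let $A$ be an abelian group, written additively. The 2-category $\BBA$ has one object, one 1-morphism, and 2-morphisms $A$; both compositions are the addition. A (weak) 2-functor $F:\PP(X)\to\BBA$ consists of elements $F(\Sigma)$, compositors $c(\gamma_2,\gamma_1)$ and unitors $u(x)$ in $A$. Its axioms \cite[Appendix A]{SWlocal} read
\begin{align}
F(\Sigma'\bullet\Sigma)&=F(\Sigma')+F(\Sigma), \tag{F1}\\
F(\Sigma_2\circ\Sigma_1)+c(\gamma_2,\gamma_1)&=F(\Sigma_2)+F(\Sigma_1)+c(\gamma_2',\gamma_1')
 &&\text{for }\Sigma_k:\gamma_k\Rightarrow\gamma_k', \tag{F2}\\
c(\gamma_3\gamma_2,\gamma_1)+c(\gamma_3,\gamma_2)&=c(\gamma_3,\gamma_2\gamma_1)+c(\gamma_2,\gamma_1), \tag{F3}\\
c(\gamma,\id_x)=u(x),&\quad c(\id_y,\gamma)=u(y)
 &&\text{for }\gamma:x\to y. \tag{F4}
\end{align}
The 2-functor is \emph{normalized} if it respects identities and inverses strictly, that is, if $u=0$ and $c(\gamma^{-1},\gamma)=0$ for all $\gamma$. By (F4) the unitors are determined by the compositors, and the second condition implies the first.

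Every $A$-valued function $\eta$ on 1-morphisms defines a 2-functor $\delta\eta$. Its value on $\Sigma:\gamma\Rightarrow\gamma'$ and its compositor are, respectively,
\[
\eta(\gamma')-\eta(\gamma)
\qquad\text{and}\qquad
\eta(\gamma_2\gamma_1)-\eta(\gamma_2)-\eta(\gamma_1).
\]
The two axioms for a pseudonatural equivalence $F\to F'$ with components $\eta(\gamma)$ say precisely that $F'=F+\delta\eta$.

\subsection{Markings and Reduced Surface Holonomy}

Suppose $S$ has genus $g$. A \emph{marking} $(x,\MM)$ consists of a point $x$ and loops $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ at $x$ that present $\pi_1(S,x)$ with the single relator $\tau:=\gamma_n\cdots\gamma_1$, where $n=4g$ and
\[
(\gamma_1,\dots,\gamma_n):=(\alpha_1,\beta_1,\alpha_1^{-1},\beta_1^{-1},\dots,\alpha_g,\beta_g,\alpha_g^{-1},\beta_g^{-1}).
\]
A \emph{fundamental bigon} is a bigon $\Sigma:\tau\Rightarrow\id_x$ for which there exist
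\begin{itemize}
\item[(a)] a polygon $P\subseteq\R^2$ and a smooth surjection $\pi:P\to S$ that is an orientation-preserving embedding on the interior;
\item[(b)] a continuous surjection $q:I^2\to P$ that is an orientation-preserving diffeomorphism between the interiors;
\item[(c)] a smooth homotopy $h:I\times P\to S$ with $h_0=\pi$ and $h_1\circ q=\Sigma$, whose restriction to $I\times e$ has rank at most one for every edge $e$ of $P$.
\end{itemize}
In \cite[Definition 5.1.1]{SW} there are further conditions at the vertices of $P$, which we do not need. A marking is \emph{good} if it has a fundamental bigon. The \emph{holonomy} of a normalized 2-functor $F:\PP(S)\to\BBA$ is its value on $\Sigma$ together with the compositors that assemble $\tau$:
\begin{equation}
\label{eq:hol}
\Hol_F(x,\MM,\Sigma):=F(\Sigma)+\sum_{k=2}^{n}c(\gamma_k,\gamma_{k-1}\cdots\gamma_1).
\end{equation}
For the sphere we replace the empty list of loops by the pair $\alpha_1=\beta_1=\id_x$, and put $g=1$ in all formulas. This changes neither $\tau$ nor \eqref{eq:hol}.

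Now let $\GG$ be the Lie 2-group of a smooth crossed module $\mathsf{t}:H\to G$, with the action of $a\in G$ on $h\in H$ denoted by ${}^{a}h$. The 2-groupoid $\BG$ has one object, 1-morphisms $a\in G$, and 2-morphisms $(a,h):a\Rightarrow\mathsf{t}(h)a$. The $H$-components of vertical and horizontal composites are $h'h$ and $h_2\,{}^{a_2}h_1$. Let $[G,H]$ be the subgroup generated by the elements $h^{-1}\,{}^{a}h$. It contains all commutators, because $\mathsf{t}(H)$ acts by conjugation. Hence $A:=H/[G,H]$ is an abelian group, and $(a,h)\mapsto[h]$ is a strict 2-functor
\[
\Red:\BG\to\BBA.
\]

We fix an equivalence of 2-categories $i:\BG\to T$ and a weak inverse $j$. A \emph{transport 2-functor with $\BG$-structure} is a 2-functor $\tra:\PP(M)\to T$ that is locally equivalent to $i\circ\mathrm{triv}$, for a strict 2-functor $\mathrm{triv}$ with values in $\BG$, in such a way that the associated descent data are smooth \cite[Section 3.2]{SW}. Isomorphisms between transport 2-functors are in particular pseudonatural equivalences.

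\begin{definition}[{\cite[Section 5.2]{SW}}]
A \emph{reduction} of $\tra$ is a transport 2-functor $\tra\red:\PP(M)\to\BG$ such that $i\circ\tra\red$ is pseudonaturally equivalent to $\tra$ and $\Red\circ\tra\red$ is normalized. For a smooth map $\phi:S\to M$ and a good marking with fundamental bigon $\Sigma$, the \emph{reduced surface holonomy} is
\[
\RHol_{\tra}(\phi,x,\MM):=\Hol_{\phi^*(\Red\circ\tra\red)}(x,\MM,\Sigma)\in A.
\]
\end{definition}

That this element does not depend on $\tra\red$ or $\Sigma$ will be part of Theorem \ref{th:main}.

\section{The Singular Cocycle of a 2-Functor}
\label{sec:cocycle}

In this section $A$ is any abelian group and $F:\PP(S)\to\BBA$ is any 2-functor. We show that $F$ can be integrated over $S$ like a 2-form.

\subsection{Primitives over Convex Sets}

The following lemma is proved by the cone construction of the Poincar\'e lemma.

\begin{lemma}
\label{lem:primitive}
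Let $K$ be convex and let $f:K\to S$ be smooth. Then $f^*F$ has a \emph{primitive}, that is, a function $\lambda$ on the 1-morphisms of $\PP(K)$ with $f^*F=\delta\lambda$. Any two primitives agree on 1-cycles.
\end{lemma}

\begin{proof}
Linear interpolation provides a bigon between any two paths in $K$ with the same end points. It also provides a homotopy between any two bigons with the same source and target; if sources and targets agree only up to thin homotopy, we first attach these thin homotopies. After applying $f$ this homotopy has rank at most two, since $S$ is a surface. Thus the value of $f^*F$ on a 2-morphism depends only on its source and target. In the rest of the proof we drop $f^*$ from the notation.

Choose $o\in K$ and, for each $x\in K$, a path $r_x:o\to x$. For $\gamma:x\to y$ take a bigon $B_\gamma:r_y\Rightarrow\gamma r_x$ and put
\[
\lambda(\gamma):=F(B_\gamma)-c(\gamma,r_x).
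\]
Given $\Sigma:\gamma\Rightarrow\gamma'$, we may take $B_{\gamma'}=(\Sigma\circ\id_{r_x})\bullet B_\gamma$. Then (F1) and (F2) give $\lambda(\gamma')-\lambda(\gamma)=F(\Sigma)$. Given $\gamma_1:x\to y$ and $\gamma_2:y\to z$, we may take $B_{\gamma_2\gamma_1}=(\id_{\gamma_2}\circ B_{\gamma_1})\bullet B_{\gamma_2}$. Then (F1) and (F2), followed by (F3), give
\[
\lambda(\gamma_2\gamma_1)-\lambda(\gamma_2)-\lambda(\gamma_1)
=c(\gamma_2,\gamma_1r_x)+c(\gamma_1,r_x)-c(\gamma_2\gamma_1,r_x)
=c(\gamma_2,\gamma_1).
\]
So $\lambda$ is a primitive. The difference $\mu$ of two primitives satisfies $\delta\mu=0$, whence $\mu(r_y)=\mu(\gamma r_x)=\mu(\gamma)+\mu(r_x)$. Thus $\mu(\gamma)=\mu(r_y)-\mu(r_x)$, and $\mu$ vanishes on 1-cycles.
\end{proof}

\subsection{Integration over the Surface}

\begin{definition}
For a singular simplex $\sigma:\Delta^2\to S$ we put $\kappa_F(\sigma):=\lambda(\partial\Delta^2)$, where $\lambda$ is any primitive of $\sigma^*F$. We extend $\kappa_F$ linearly to 2-chains.
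\end{definition}

Let $K$ be convex, $f:K\to S$ smooth, and $\lambda$ a primitive of $f^*F$. For each 2-simplex $\sigma$ in $K$, the function $\sigma^*\lambda$ is a primitive of $(f\circ\sigma)^*F$. This gives the Stokes formula
\begin{equation}
\label{eq:stokes}
\kappa_F(f_*w)=\lambda(\partial w)\qquad\text{for every 2-chain $w$ in $K$.}
\end{equation}

We recall that smooth chains compute singular homology \cite[Theorem 18.7]{lee}, and that $H_2(S,\Z)$ is freely generated by the fundamental class. Hence a 2-cycle $z$ represents the fundamental class if and only if $\int_z\omega=\int_S\omega$ for all 2-forms $\omega$. We then call $z$ a \emph{fundamental cycle}.

\begin{proposition}
\label{prop:integral}
The element $\int_SF:=\kappa_F(z)\in A$ is the same for all fundamental cycles $z$, and depends only on the pseudonatural equivalence class of $F$.
\end{proposition}

\begin{proof}
For a 3-simplex $f:\Delta^3\to S$, formula \eqref{eq:stokes} gives $\kappa_F(\partial f)=\lambda(\partial\partial\Delta^3)=0$. So $\kappa_F$ is a cocycle, which proves the first claim. If $\lambda$ is a primitive of $\sigma^*F$, then $\lambda+\sigma^*\eta$ is a primitive of $\sigma^*(F+\delta\eta)$. Therefore $\kappa_{F+\delta\eta}(z)=\kappa_F(z)+\eta(\partial z)=\kappa_F(z)$.
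\end{proof}

\section{Surface Holonomy as an Integral}
\label{sec:hol}

In this section we identify the holonomy \eqref{eq:hol} with $\int_SF$ and deduce the main theorem.

\subsection{Fundamental Bigons and Fundamental Cycles}

The only property of a fundamental bigon $\Sigma$ that we use is that it has degree one. Namely, as observed in \cite[Lemma 5.1.3]{SW}, every 2-form $\omega$ on $S$ satisfies
\begin{equation}
\label{eq:degree}
\int_{I^2}\Sigma^*\omega=\int_Ph_1^*\omega=\int_P\pi^*\omega=\int_S\omega.
\end{equation}
The first equality is the change of variables $q$. The second is Stokes' theorem for the closed form $h^*\omega$, which vanishes on $I\times\partial P$. The third holds by (a), since $\pi(\partial P)$ has measure zero.

\begin{proposition}
\label{prop:hol}
Let $F:\PP(S)\to\BBA$ be a normalized 2-functor, and let $\Sigma$ be a fundamental bigon for a marking $(x,\MM)$. Then
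\[
\Hol_F(x,\MM,\Sigma)=\int_SF.
\]
\end{proposition}

\begin{proof}
We regard $\Sigma$ as a smooth map on the convex set $I^2$, and choose a primitive $\lambda$ of $\Sigma^*F$. The side $\{0\}\times I$ consists of consecutive segments $e_1,\dots,e_n$, parameterized such that $\Sigma_*e_k=\gamma_k$.

First we lift $\Sigma$ to a bigon in $I^2$, by giving sitting instants to the identity map. Choose $0<\epsilon<\frac12$ such that the sitting instants of $\Sigma$ have width at least $\epsilon$. Let $\rho:I\to I$ be a monotone path from $0$ to $1$ that is the identity on $[\epsilon,1-\epsilon]$. Let $b:I\to I$ be smooth, equal to $1$ on $[\epsilon,1-\epsilon]$, and equal to $0$ near both end points. Then
\[
D(s,t):=(\rho(s)b(t),\rho(t))
\]
is a bigon in $I^2$ with $\Sigma(D(s,t))=\Sigma(s,t)$. Its source is a reparameterization of $e_n\cdots e_1$, and its target is a path $d$ with $\Sigma_*d=\id_x$. Since $\Sigma^*F=\delta\lambda$, we have
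\[
F(\Sigma)=\lambda(d)-\lambda(e_n\cdots e_1)
\qquad\text{and}\qquad
\sum_{k=2}^nc(\gamma_k,\gamma_{k-1}\cdots\gamma_1)=\lambda(e_n\cdots e_1)-\sum_{k=1}^n\lambda(e_k).
\]
The 1-cycle $d-\sum_ke_k$ bounds a 2-chain $w$ in $I^2$. Adding the two equations and using \eqref{eq:stokes}, we get
\begin{equation}
\label{eq:holchain}
\Hol_F(x,\MM,\Sigma)=\lambda(\partial w)=\kappa_F(\Sigma_*w).
\end{equation}

Next we close up the chain $\Sigma_*w$, whose boundary is $\id_x-\sum_k\gamma_k$. Let $p:\Delta^2\to I$ be the affine simplex with vertices $0,1,0$. For a loop $\gamma$ at $x$, the folded simplex $\sigma_\gamma:=\gamma_*p$ satisfies
\[
\partial\sigma_\gamma=\gamma^{-1}-\id_x+\gamma
\qquad\text{and}\qquad
\kappa_F(\sigma_\gamma)=-c(\gamma^{-1},\gamma)=0.
\]
The second formula is \eqref{eq:stokes} for the map $\gamma:I\to S$, together with the normalization of $F$. Hence
\[
z:=\Sigma_*w+\sum_{l=1}^g(\sigma_{\alpha_l}+\sigma_{\beta_l})+(2g-1)\,\sigma_{\id_x}
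\]
is a cycle, and $\kappa_F(z)=\Hol_F(x,\MM,\Sigma)$ by \eqref{eq:holchain}.

It remains to see that $z$ is a fundamental cycle. Let $\omega$ be a 2-form on $S$, and write $\Sigma^*\omega=\mathrm{d}\theta$ on $I^2$. The folded simplices have rank at most one and do not contribute to $\int_z\omega$. By Stokes' theorem and \eqref{eq:degree},
\[
\int_z\omega=\int_w\mathrm{d}\theta=\int_d\theta-\sum_k\int_{e_k}\theta=\int_{I^2}D^*\mathrm{d}\theta=\int_{I^2}\Sigma^*\omega=\int_S\omega.\qedhere
\]
\end{proof}

\subsection{Invariance of Reduced Surface Holonomy}

We arrive at the main result, which contains \cite[Theorem 5.3.2]{SW}.

\begin{theorem}
\label{th:main}
Let $\GG$ be a Lie 2-group, let $i:\BG\to T$ be an equivalence of 2-categories with weak inverse $j$, and let $\tra:\PP(M)\to T$ be a transport 2-functor with $\BG$-structure. Let $\phi:S\to M$ be a smooth map from a closed oriented surface with a good marking $(x,\MM)$. Then, for every choice of a reduction and of a fundamental bigon,
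\[
\RHol_{\tra}(\phi,x,\MM)=\int_S\phi^*(\Red\circ j\circ\tra).
\]
In particular, the reduced surface holonomy is independent of both choices and of the marking, and depends on $\tra$ only through its isomorphism class.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:hol} the left hand side is $\int_S\phi^*(\Red\circ\tra\red)$. There are pseudonatural equivalences $\tra\red\cong j\circ i\circ\tra\red\cong j\circ\tra$, so Proposition \ref{prop:integral} gives the formula. Its right hand side contains no reduction, bigon or marking. By Proposition \ref{prop:integral} again, it is unchanged when $\tra$ is replaced by an equivalent 2-functor.
\end{proof}

The right hand side is defined for every 2-functor $\PP(M)\to T$. We denote it by $\RHol_{\tra}(\phi)$.

\begin{corollary}
\label{cor:degree}
For every smooth map $\psi:S'\to S$ between closed, connected, oriented surfaces,
\[
\RHol_{\tra}(\phi\circ\psi)=\deg(\psi)\cdot\RHol_{\tra}(\phi).
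\]
In particular, the mapping class group of $S$ acts trivially on reduced surface holonomy.
\end{corollary}

\begin{proof}
By definition $\kappa_{\psi^*F}(z')=\kappa_F(\psi_*z')$. If $z'$ is a fundamental cycle of $S'$, then $\psi_*z'$ is homologous to $\deg(\psi)$ times a fundamental cycle of $S$.
\end{proof}

\begin{remark}
For $\GG=\mathcal{B}S^1$ we have $A=S^1$. The classical holonomy is $\exp(-\int_SB)$, where $B$ is a 2-form on $S$ such that the pulled back 2-functor is equivalent to the strict 2-functor $F_B(\Sigma)=\exp(-\int_{I^2}\Sigma^*B)$. Proposition \ref{prop:hol} and \eqref{eq:degree} give $\int_SF_B=\exp(-\int_SB)$. So we also recover the agreement of the two notions \cite[Proposition 5.3.3]{SW}.
\end{remark}

\section{Existence of Reductions}
\label{sec:red}

In this section we show that every transport 2-functor has a reduction, which is \cite[Proposition 5.2.5]{SW}. The preceding sections do not depend on it.

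\subsection{Normalization}

Let $F:=\Red\circ j\circ\tra$, with compositors $c$ and unitors $u$. For a 1-morphism $\gamma:x\to y$ of $\PP(M)$ we put
\[
\nu(\gamma):=c(\gamma^{-1},\gamma)+u(x).
\]
Axiom (F3) for the triple $(\gamma,\gamma^{-1},\gamma)$, together with (F4), gives $\nu(\gamma^{-1})=\nu(\gamma)$. To normalize $F$ we split $\nu(\gamma)$ between $\gamma$ and $\gamma^{-1}$. This requires an argument only if the two coincide.

\begin{lemma}
\label{lem:even}
If $\gamma=\gamma^{-1}$ in $\PP(M)$, then $\nu(\gamma)\in2A$.
\end{lemma}

If $H$ is connected, as it is for $\mathcal{B}S^1$ and for the automorphism 2-groups considered in \cite{SW}, then $H$ is generated by squares. In that case $A=2A$ and there is nothing to prove. We treat the general case in Section \ref{sec:selfinverse}.

\begin{proposition}
Every transport 2-functor with $\BG$-structure has a reduction.
\end{proposition}

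\begin{proof}
There is a function $\eta$ with $\eta(\id_x)=u(x)$ and $\eta(\gamma)+\eta(\gamma^{-1})=\nu(\gamma)$ for all $x$ and $\gamma$. Indeed, the two conditions are compatible because $\nu(\id_x)=2u(x)$. On each pair $\{\gamma,\gamma^{-1}\}$ of distinct 1-morphisms we take the values $\nu(\gamma)$ and $0$, and for the remaining 1-morphisms we use Lemma \ref{lem:even}. The compositor of $F+\delta\eta$ at $(\gamma^{-1},\gamma)$ is $c(\gamma^{-1},\gamma)+u(x)-\nu(\gamma)=0$. So $F+\delta\eta$ is normalized.

Lift each $\eta(\gamma)$ to an element $h_\gamma\in H$, regarded as an invertible 2-morphism of $\BG$ with source $j(\tra(\gamma))$. Let $\tra\red(\gamma)$ be its target. Conjugating the values on bigons, the compositors and the unitors of $j\circ\tra$ by the $h_\gamma$ makes $\tra\red$ a 2-functor with $\tra\red\cong j\circ\tra$ and $\Red\circ\tra\red=F+\delta\eta$. Finally, since $i$ is an equivalence and $i\circ\tra\red\cong\tra$, a local trivialization of $\tra$ induces one of $\tra\red$. It has the same 2-functor $\mathrm{triv}$, and $i$ identifies the two descent objects up to isomorphism. So $\tra\red$ is a transport 2-functor.
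\end{proof}

\subsection{Loops that are their own Inverse}
\label{sec:selfinverse}

\begin{proof}[Proof of Lemma \ref{lem:even}]
We begin with two observations. First, by (F3) and (F4) the pairs $(\gamma,a)$ with $a\in A$ form a groupoid with composition
\[
(\gamma_2,a_2)(\gamma_1,a_1)=(\gamma_2\gamma_1,\,a_2+a_1+c(\gamma_2,\gamma_1))
\]
and identities $(\id_x,-u(x))$. For $\gamma=\gamma^{-1}$, the condition $\nu(\gamma)\in2A$ says that some $(\gamma,a)$ is its own inverse. It is therefore invariant under conjugation of $\gamma$ by a path.

Second, by local triviality $M$ is covered by open sets $U\cong\R^{\dim M}$ on which $F$ is the sum of a strict 2-functor and some $\delta\eta$. If a loop $\gamma$ in $U$ is its own inverse in $\PP(U)$, then $\nu(\gamma)=-2\eta(\gamma)$. Hence it suffices to conjugate the given loop to one of this kind.

Let $\Theta$ be a thin homotopy from $\gamma$ to $\gamma^{-1}$. Because $\Theta(0,t)=\Theta(1,1-t)$, and because of the sitting instants,
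\[
f[\sin\pi t\cos\pi s:\sin\pi t\sin\pi s:\cos\pi t]:=\Theta(s,t)
\]
defines a smooth map $f:\RP\to M$ of rank at most one. It maps the non-contractible loop $s=0$ to $\gamma$.

Choose smooth functions $\chi_1,\dots,\chi_N\geq0$ on $M$ with sum $1$ on the image of $f$, each with compact support in one of the above open sets, say $U_k$. Put $f_k:=\chi_k\circ f$. For $k\neq l$, all points are critical for the map $(f_k,f_l):\RP\to\R^2$. By Sard's theorem we can choose regular values $a_k\in(0,1/N)$ of the $f_k$ such that no $(a_k,a_l)$ with $k\neq l$ is a value of $(f_k,f_l)$. Then $Z:=\bigcup_kf_k^{-1}(a_k)$ is a disjoint union of embedded circles. For each connected component of $Z$ or of $\RP\setminus Z$ there is an index $k$ with $f_k\geq a_k$ on the whole component. Thus $f$ maps this component into the support of $\chi_k$.

Now we use the classical cup-length argument. The generator of $H^1(\RP,\Z/2)$ has non-zero square, so it cannot vanish on both sets of a two-set open cover. We apply this to a tubular neighbourhood of $Z$ and the complement of $Z$. We obtain a loop $m$, contained in $Z$ or in its complement, that is not contractible in $\RP$. Then $f\circ m$ lies in the support of some $\chi_k$.

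Since $\pi_1(\RP)=\Z/2$, and since $f$ turns homotopies into thin homotopies, $f\circ m$ is conjugate to $\gamma$ in $\PP(M)$. Let $r:M\to U_k$ be a smooth map that is the identity on the support of $\chi_k$; it is obtained by multiplying the coordinates of $U_k$ with a bump function. The map $r\circ f$ has rank at most one. It sends a homotopy from $m$ to $m^{-1}$ to a thin homotopy in $U_k$ from $f\circ m$ to its inverse, as required.
\end{proof}

\end{document}
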